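\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ep}{\epsilon}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\T}{\mathbf T}
\newcommand{\pint}{\int^{\prime}}
\allowdisplaybreaks

\begin{document}

\title{Two-Loop Nonfactorizable QCD Corrections\\ to Top Production and Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the two-loop nonfactorizable virtual QCD corrections to top pair production and decay in the double pole approximation (DPA), including the nonabelian part and all finite terms. The three-gluon diagram is reduced to a logarithmic kernel. At fixed decay times the correction then consists of explicit poles, a function of each cusp angle, and a finite two-fold integral of dilogarithms. We obtain the complete correction for $e^+e^-$ annihilation and, for hadron collisions, the part that enters the NNLO cross section.
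\end{abstract}

\section*{Introduction}

Precision measurements of the top quark, at a future $e^+e^-$ collider as at the LHC, call for next-to-next-to-leading order (NNLO) predictions in which the top is allowed to be off shell. The exact two-loop amplitudes for production and decay are out of reach, but their doubly resonant part is simpler. It consists of corrections to the on-shell subprocesses and of nonfactorizable corrections, in which soft gluons connect the subprocesses.

At one loop the DPA for $e^+e^-\to t\bar t\to bW^+\bar bW^-$ was worked out by Macesanu \cite{mac}; see also \cite{nf1}. Complete one-loop calculations followed \cite{full}. At NNLO, Buonocore et al.\ \cite{bgkls} have assembled the factorizable corrections for hadron collisions. The two-loop nonfactorizable ones were not available, and their effect on the inclusive cross section was inferred from the limit $\Gamma_t\to0$. Ahmadova et al.\ \cite{abgs} have since obtained the two-loop corrections due to soft photons for a single electroweak resonance. They identify the QCD corrections for top pairs as the main missing ingredient of the NNLO calculation.

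Here we compute these corrections, fully differentially. The result for $e^+e^-$ annihilation is given by Eqs.~(\ref{w}) and (\ref{w2}). The one further function needed for hadron collisions is given by Eq.~(\ref{Rnull}).

We work with Wilson lines in position space. The idea of combining part of the three-gluon diagram with the self-energy through a total derivative comes from work on supersymmetric Wilson loops \cite{esz,bgps}, and our Eq.~(\ref{split}) is a variant of the subtraction of Bassetto et al.\ \cite{bgps}. Those loops have no cusp divergences. For a single QCD cusp the divergent part has long been known \cite{kr}, and two-loop finite parts are known for light-like polygons in $\mathcal N=4$ super Yang--Mills theory \cite{poly}. Our problem requires the finite part in QCD for a contour with several cusps and time-like edges.

\section*{Framework}

We begin with
\begin{equation}\label{proc}
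e^+e^-\to t(p_1)\,\bar t(p_2)\to b\,W^+\,\bar b\,W^- .
\end{equation}
Let $v_1,v_2,u_1,u_2$ be the four-velocities of $t,\bar t,b,\bar b$ after on-shell projection, and set
\[
\Delta_i=\frac{p_i^2-\bar m_t^2}{2m_t},\qquad \bar m_t^2=m_t^2-im_t\Gamma_t .
\]
We keep the leading power in $\Delta_i\sim\Gamma_t$ at fixed, generic velocities, so the threshold region is excluded. Both $m_t$ and $m_b$ count as hard scales. There are $n_f$ massless flavors, and $d=4-2\ep$.

Our starting point is the standard separation of hard and soft momenta \cite{eft}. At leading power, hard loops give the on-shell production and decay amplitudes. Soft gluons couple to the top through $\bar h_v(iv\cdot D+i\Gamma_t/2)h_v$, and to the stable partons through eikonal vertices. A top that lives for a proper time $s$ is therefore a straight Wilson line of length $s$, and
\begin{align}
M&=S\,\sum_{\rm spins}\frac{M_{\rm prod}\,M_t\,M_{\bar t}}{(p_1^2-\bar m_t^2)(p_2^2-\bar m_t^2)},\label{fact}\\
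S&=-\Delta_1\Delta_2\int_0^\infty ds_1\,ds_2\;e^{i\Delta_1s_1+i\Delta_2s_2}\,W(s_1,s_2).\label{S}
\end{align}
Here $W$ is the normalized vacuum expectation value of a Wilson line with four edges. The line comes in from infinity along the $\bar b$ trajectory, passes through $s_2v_2$, $0$ and $s_1v_1$, and leaves along the $b$ trajectory. All nonfactorizable corrections are contained in $S$. The extra Dirac structures retained in \cite{mac} replace a pole by a logarithm, so they do not appear at leading power.

The $n$-loop term of $W$ in the bare coupling is homogeneous of degree $2n\ep$ in $(s_1,s_2)$. With $\bar\xi=1-\xi$ and $\Delta_\xi=\xi\Delta_1+\bar\xi\Delta_2$, this gives
\begin{equation}\label{Sn}
S^{(n)}=\Gamma(2+2n\ep)\int_0^1d\xi\,\frac{\Delta_1\Delta_2}{\Delta_\xi^2}\,(-i\Delta_\xi)^{-2n\ep}\,W^{(n)}(\xi,\bar\xi).
\end{equation}

We compute $W$ in Euclidean space. The physical value follows from the Feynman prescription: use the scalar product
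\begin{equation}\label{wick}
x\cdot y=\vec x\cdot\vec y-e^{-2i\theta}x^0y^0
\end{equation}
and lower $\theta$ from $\pi/2$ to $0^+$. For $\theta>0$ all squared distances lie in the sector $0\le\arg\le\pi-2\theta$, so no positive combination of them vanishes on the way. The lengths of the two finite edges become $l_i=is_i$. As usual, ultraviolet and infrared regions are continued separately in $\ep$.

\section*{Two-loop diagrams}

We write $x>y$ if $x$ comes after $y$ on the contour. A dot denotes the derivative with respect to the contour parameter, and $r^2=(x-y)^2$. Define
\begin{gather*}
G(x,y)=\dot x\cdot\dot y\;r^{2\ep-2},\qquad E(\eta)=\int_{x>y}\dot x\cdot\dot y\;r^{2\eta-2},\\
a_0=\frac{g_0^2\,\Gamma(1-\ep)}{4\pi^{2-\ep}},\qquad
\kappa=\frac{\Gamma(1-2\ep)}{\Gamma(1-\ep)^2},\\
g_\ep=\frac{\Gamma(1+\ep)\Gamma(1-2\ep)}{\Gamma(1-\ep)}=1+2\zeta_2\ep^2+2\zeta_3\ep^3+\dots
\end{gather*}
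By nonabelian exponentiation \cite{nae}, the two-loop term of $\ln W$ comes from the gluon self-energy, from the crossed ladder with color factor $-C_FC_A/2$, and from the three-gluon vertex:
\begin{equation}
\ln W=-C_F\,w,\qquad w=a_0E(\ep)+a_0^2\,(w_{\rm se}+w_{\rm lad}+w_{3g}).
\end{equation}
In Feynman gauge,
\begin{align}
w_{\rm se}&=\frac{(5-3\ep)C_A-4(1-\ep)T_Fn_f}{4\ep(1-2\ep)(3-2\ep)}\,E(2\ep),\\
w_{\rm lad}&=\frac{C_A}{2}\,X,\qquad X=\int_{x_1>x_2>x_3>x_4}G(x_1,x_3)\,G(x_2,x_4),\\
w_{3g}&=-\frac{\kappa\,C_A}{8}\int_{x>y}\dot x\cdot\dot y\pint dz\cdot(\partial_x-\partial_y)\,Y(x,y,z).
\end{align}
The longitudinal part of the self-energy is a total derivative and has dropped out. The primed integral runs over the whole contour, with a plus sign for $x>z>y$ and a minus sign elsewhere. The product of three scalar propagators, integrated over the position of the vertex, is $a_0^2\kappa Y/(4g_0^4)$.

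Put $a=(z-x)^2$, $b=(z-y)^2$ and $c=(x-y)^2$. With Feynman parameters $\alpha\bar\beta$, $\bar\alpha\bar\beta$, $\beta$ for $x,y,z$,
\begin{gather*}
Y=\int_0^1d\alpha\,d\beta\,(\alpha\bar\alpha\beta)^{-\ep}\,\mathcal D^{2\ep-1},\\
\mathcal D=\beta(\alpha a+\bar\alpha b)+\bar\beta\alpha\bar\alpha c=\beta Z^2+\alpha\bar\alpha c,\qquad Z=z-\alpha x-\bar\alpha y .
\end{gather*}
On $Z$ the operator $\partial_x-\partial_y$ acts as $(1-2\alpha)\partial_z$, and on $c$ it gives $4(x-y)$. Hence
\begin{equation}\label{split}
dz\cdot(\partial_x-\partial_y)Y=d_z\Xi-\frac4\kappa\,\omega,\qquad \omega=U(a,b,c)\,(x-y)\cdot dz .
\end{equation}
Here $\Xi$ is $Y$ with a factor $1-2\alpha$ inserted, and
\begin{equation}\label{U}
\begin{split}
U&=\kappa(1-2\ep)\int_0^1 d\alpha\,d\beta\,(\alpha\bar\alpha)^{1-\ep}\beta^{-\ep}\,\mathcal D^{2\ep-2}\\
&=c^{\ep-1}\int_0^1d\alpha\,(Z^2)^{\ep-1}\,I\Big(\frac{Z^2}{Z^2+\alpha\bar\alpha c}\Big).
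\end{split}
\end{equation}
The function
\[
I(\xi)=\kappa(1-2\ep)\int_0^\xi(t\bar t\,)^{-\ep}dt=\xi-\ep\,(\xi\ln\xi-\bar\xi\ln\bar\xi)+O(\ep^2)
\]
obeys $I(\xi)+I(\bar\xi)=1$. In four dimensions the kernel is elementary:
\begin{equation}\label{U0}
U_0=\frac{\ln(a/b)}{c\,(a-b)},\qquad \omega_0=-\frac1{2c}\,\ln\frac ab\;d\ln(a-b).
\end{equation}

The function $\Xi$ vanishes for $z\to\infty$, and $\Xi|_{z=x}=-\Xi|_{z=y}=c^{2\ep-1}\Xi_0$. Substituting $\beta=\alpha\xi/(\bar\alpha\bar\xi)$ and integrating over $\alpha$, we find
\[
\Xi_0=\int_0^1d\xi\,\xi^{-\ep}\bar\xi^{-1-\ep}\Big[\frac{1-\xi^{2\ep}}{\ep}-\frac{\xi^{2\ep-1}-1}{1-2\ep}\Big]
=\frac1{\kappa\ep^2}\Big[g_\ep-\frac{1-\ep}{1-2\ep}\Big].
\]
The total derivative thus contributes $-\frac12C_A\kappa\,\Xi_0E(2\ep)$, which has the form of the self-energy. Adding the two, we obtain
\begin{equation}\label{master}
w=a_0E(\ep)+a_0^2\Big[K(\ep)E(2\ep)+\frac{C_A}2R\Big],\qquad
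R=X+T,\qquad T=\int_{x>y}\dot x\cdot\dot y\pint\omega ,
\end{equation}
where $K=\beta_0/(4\ep)+K_0+K_1\ep+O(\ep^2)$, $\beta_0=\frac{11}3C_A-\frac43T_Fn_f$, and
\begin{equation}\label{K}
K_0=\Big(\frac{67}{36}-\zeta_2\Big)C_A-\frac59T_Fn_f,\qquad
K_1=\Big(\frac{101}{27}-\zeta_3\Big)C_A-\frac{28}{27}T_Fn_f .
\end{equation}

Both $X$ and $T$ diverge when a contracted pair of points collapses on one edge. These divergences cancel point by point. Consider a pair on one edge, at distances $p$ and $p'$ on either side of a point $x$, and let $y$ lie on another edge.
\begin{itemize}
\item In $X$ the pair is a gluon that straddles $x$. It multiplies $G(x,y)$ by $(p+p')^{2\ep-2}\,dp\,dp'$.
\item In $T$ take $y$ as the running point, and $x$ as the point selected by $\alpha$ in (\ref{U}). Then $Z^2=r^2$ and $\alpha\bar\alpha c=pp'$. We get the same factor times $-I\big(r^2/(r^2+pp')\big)$.
\end{itemize}
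The sum is $G(x,y)B_x$, with
\begin{equation}\label{B}
B_x=\int_0^ldp\int_0^{l'}dp'\,(p+p')^{2\ep-2}\,I\Big(\frac{pp'}{r^2+pp'}\Big).
\end{equation}
Here $l$ and $l'$ are the distances from $x$ to the ends of its edge. This integral is finite at $\ep=0$.

If all points lie on a single edge of length $l_i$, the integral over the outermost two gives $\sigma(\ep)\,l_i^{4\ep}/[4\ep(4\ep-1)]$, with a constant $\sigma$ computed below. On a half-line this term is scaleless. In the remaining ladders each gluon joins two different edges, and we integrate over $x_1$ and $x_4$ first. Let $H=G$ for points on different edges and $H=0$ otherwise. Then, exactly in $\ep$,
\begin{gather}
R=\sum_i\frac{\sigma(\ep)\,l_i^{4\ep}}{4\ep(4\ep-1)}+\int_{x>y}\cR,\qquad
\cR=H(x,y)\,(B_x+B_y+\Omega)+A^+A^-,\label{R}\\
\Omega=c^{1-\ep}\pint\omega,\qquad A^+=\int_{x'>x}H(x',y),\qquad A^-=\int_{y'<y}H(x,y').\nonumber
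\end{gather}

We write $\cR_0$ for $\cR$ at $\ep=0$. All its ingredients are explicit. In the variables $pp'$ and $p/(p+p')$, Eq.~(\ref{B}) gives
\begin{equation}\label{B0}
2B_x=\Big\{\frac{l^2}{l^2-r^2}\ln\frac{l\,(r^2+ll')}{(l+l')\,r^2}+(l\leftrightarrow l')\Big\}-\ln\Big(1+\frac{ll'}{r^2}\Big).
\end{equation}
On an edge $z=z_0+\tau v$, let $\tau^x_\pm$ and $\tau^y_\pm$ be the roots of $a(\tau)$ and $b(\tau)$, and let $\tau_0$ be the root of the linear function $a-b$. Then $A^\pm$ and $\Omega$ are sums of endpoint values of the primitives
\begin{align}
\int d\tau\,G(z,y)&=\frac{v\cdot\dot y}{v^2\,(\tau^y_+-\tau^y_-)}\ln\frac{\tau-\tau_+^y}{\tau-\tau_-^y},\label{prim1}\\
c\int\omega_0&=\frac12\sum_\pm\Big[\Li\Big(\frac{\tau-\tau_0}{\tau^x_\pm-\tau_0}\Big)-\Li\Big(\frac{\tau-\tau_0}{\tau^y_\pm-\tau_0}\Big)\Big].\label{prim2}
\end{align}
These are taken real in Euclidean space and continued along (\ref{wick}).

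\section*{Cusp terms}

We next locate the divergences of $\int\cR$. On a generic contour the distance between two points is comparable to the arc length between them. The integrand of $\Omega$ has integrable singularities at $z=x,y$ and falls like $|z|^{2\ep-2}$. For $x,y$ on different edges and small $|\ep|$, it follows that $B$ and $\Omega$ are $O(r^{2\ep})$ and that $A^\pm=O(r^{2\ep-1})$. Hence $\cR=O(r^{4\ep-2})$. For $x,y$ on the same finite edge, $A^+$ grows at most like the inverse distance from $y$ to the upper end, and $A^-$ like the inverse distance from $x$ to the lower end, up to powers of order $\ep$. Their product is integrable over $x>y$. On a half-line it vanishes.

Divergences therefore arise only in four corners of the $(x,y)$ domain. In three of them $x$ and $y$ approach a cusp. In the fourth they go to infinity along the $b$ and $\bar b$ lines. In each corner $\cR$ may be replaced, up to power corrections, by its value for a wedge of two half-lines. At a cusp this holds because the inner integrals converge at large distance. At infinity it holds because the contour, rescaled by $1/r$, differs from a wedge by $O(1/r)$.

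Take a wedge with deflection angle $\phi$, and let $x$ and $y$ lie at distances $s$ and $t$ from the vertex. The triangle formed by these three points has angles $\psi$ at $x$ and $\psi'=\phi-\psi$ at $y$, so that
\[
s=r\,\frac{\sin\psi'}{\sin\phi},\qquad t=r\,\frac{\sin\psi}{\sin\phi},\qquad
G\,ds\,dt=\cot\phi\;r^{2\ep-1}dr\,d\psi .
\]
After integration over $\psi$, $\cR\,ds\,dt$ becomes $\rho\,r^{4\ep-1}dr$, with $\rho=\rho_0(\phi)+\ep\rho_1(\phi)+\dots$ The radial integral has a simple pole, so we need both $\rho_0$ and $\rho_1$. We split $\rho=\rho^A+\rho^B+\rho^\Omega$ according to (\ref{R}), set $r=1$, and use
\[
L(\phi)=\int_0^\phi\psi\cot\psi\,d\psi .
\]

\emph{The ladder term.} On the wedge, $A^+=f(\psi)\cos\phi/\sin\psi$, where
\[
f(\psi)=\int_0^\psi\Big(\frac{\sin\psi}{\sin\vartheta}\Big)^{2\ep}d\vartheta=\psi+2\ep L(\psi)+\dots
\]
The same holds for $A^-$ with $\psi\to\psi'$. Since $\sin\phi/(\sin\psi\sin\psi')=\cot\psi+\cot\psi'$,
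\begin{equation}\label{rhoA}
\begin{split}
\rho_0^A&=2\cot^2\phi\int_0^\phi\psi\psi'\cot\psi\,d\psi,\\
\rho_1^A&=4\cot^2\phi\int_0^\phi\big[\psi'L(\psi)+\psi L(\psi')\big]\cot\psi\,d\psi .
\end{split}
\end{equation}

\emph{The $B$ term.} For $l'=\infty$, $l^2=\lambda$ and $m=pp'$, Eq.~(\ref{B}) becomes
\begin{align*}
B&=\frac1{2\kappa(1-2\ep)}\int_0^\infty dm\,m^{\ep-1}I\Big(\frac m{1+m}\Big)I\Big(\frac\lambda{\lambda+m}\Big)\\
&=(1+2\ep)\frac{\lambda\ln\lambda}{2(\lambda-1)}
+\ep\Big[\frac{\frac14\lambda\ln^2\lambda+(1+\lambda)\Li(1-\lambda)}{1-\lambda}-\zeta_2\Big]+O(\ep^2).
\end{align*}
We need $\rho^B=2\cot\phi\int_0^\phi B\,d\psi$ with $\lambda=\sin^2\psi/\sin^2\phi$. We use $\int_0^\phi\ln\lambda\,d\psi=-2L(\phi)$ and the two identities
\begin{align*}
\frac d{d\phi}\int_0^\phi F(\lambda)\,d\psi&=F(1)-2\cot\phi\int_0^\phi\lambda F'(\lambda)\,d\psi,\\
\frac d{d\phi}\Big[2\cot\phi\int_0^\phi\frac{F(\lambda)}{1-\lambda}\,d\psi\Big]&=4\int_0^\phi\lambda F'(\lambda)\,d\psi\qquad\text{if }F(1)=0 .
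\end{align*}
The second follows on taking $\cot\psi/\cot\phi$ as the integration variable, and its bracket vanishes at $\phi=\pi/2$. We apply it to $F=\ln\lambda$ and to $F=\frac14\ln^2\lambda+2\Li(1-\lambda)$, and treat the remaining terms with the first. This gives
\begin{equation}\label{rhoB}
\begin{split}
\rho_0^B&=\frac{\pi^2}4-\phi^2-2L(\phi)\cot\phi,\\
\rho_1^B&=2\rho_0^B+\cot\phi\Big[\frac43\phi^3-8\zeta_2\phi+4\int_0^\phi L(\psi)\cot\psi\,d\psi\Big]\\
&\quad+\int_{\pi/2}^\phi\big[12L(\psi)-2(\pi^2-4\psi^2)\tan\psi\big]d\psi .
\end{split}
\end{equation}

\emph{The $\Omega$ term.} Regard the plane of the wedge as the complex plane, with $y=0$, $x=1$ and $z=\xi+ih$. Then $\omega=U\,d\xi$. Expanding (\ref{U}) gives
\begin{equation}\label{U1}
U=U_0+\ep\Big(\tilde U-\frac{2D}h\Big)+\dots,\qquad
\tilde U=\frac{\ln^2a-\ln^2b+\Li(1-b/a)-\Li(1-a/b)}{a-b},
\end{equation}
where $D$ is the Bloch--Wigner dilogarithm of $z$. Let $\vartheta,\vartheta'$ be the angles of the triangle $xyz$ at $x$ and $y$. Then
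\begin{gather*}
D(\vartheta,\vartheta')=\Lambda(\vartheta)+\Lambda(\vartheta')-\Lambda(\vartheta+\vartheta'),\qquad
ab=\frac{\sin^2\vartheta\,\sin^2\vartheta'}{\sin^4(\vartheta+\vartheta')},\\
\Lambda(\vartheta)=-\int_0^\vartheta\ln(2\sin t)\,dt .
\end{gather*}
We also write $N(\vartheta)=\int_0^\vartheta\Lambda$.

For $U_0$ and $\tilde U$ we deform the contour to the real axis by Stokes' theorem. On the axis, the map $1-2\xi\to1/(1-2\xi)$ exchanges the inner and outer parts and preserves $a/b$. It gives
\[
\pint U_0\,d\xi=0,\qquad \pint\tilde U\,d\xi=8\int_0^1\frac{dt}t\,\ln t\,\ln\frac{1+t}{1-t}=-14\zeta_3 .
\]
Off the axis, $d(U_0\,d\xi)=-\frac12\,d\ln a\wedge d\ln b$, whose magnitude is $2\,d\vartheta\,d\vartheta'$, and $d(\tilde U d\xi)=\ln(ab)\,d(U_0\,d\xi)$. The sign is fixed by the fact that $U_0$ decreases with $|h|$. The inner part of the contour sweeps out the rectangle $\vartheta<\psi$, $\vartheta'<\psi'$. The outer part sweeps out the triangle $\pi-\psi<\vartheta<\pi-\vartheta'$ and its mirror image with $\psi\to\psi'$. Therefore
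\begin{align*}
\pint U_0\,d\xi&=-2\psi\psi'+\psi^2+\psi'^2,\\
\pint\tilde U\,d\xi&=-14\zeta_3-4(\psi-\psi')\big[\Lambda(\psi)-\Lambda(\psi')\big]+16N(\psi)+16N(\psi')-8N(\phi).
\end{align*}
The $\psi$ integral of the second line is $-14\zeta_3\phi+48\int_0^\phi N-16\phi N(\phi)$.

It remains to find $Q(\phi)=\int_0^\phi d\psi\pint2D\,d\xi/h$. On the line through $y$ we have $d\xi/h=\cot\psi'\,d\ln|z|$. The Fourier series of $D$ gives, on the outer ray,
\[
\int D\,d\ln|z|=P(\psi'),\qquad P(\phi)=2\int_0^\phi D(\psi,\psi')\cot\psi\,d\psi=\tfrac13\phi\,(\pi^2-\phi^2).
\]
The line through $x$ contributes equally. Differentiating $Q$ at fixed $\psi'$, and using $\cot\psi'(\cot\psi-\cot\phi)=1+\cot\phi\cot\psi$, we get
\begin{align*}
Q'&=4\int_0^\phi D(\psi,\psi')\,(1+\cot\phi\cot\psi)\,d\psi-4P\cot\phi\\
&=8N-4\phi\Lambda-2P\cot\phi .
\end{align*}
Since $3\int_0^\phi N-\phi N(\phi)=\frac12\int_0^\phi\psi\psi'^2\cot\psi\,d\psi$, the pieces add up to
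\begin{equation}\label{rhoO}
\begin{split}
\rho_0^\Omega&=\frac{\phi^3}3\cot\phi,\\
\rho_1^\Omega&=\cot\phi\,\Big\{-14\zeta_3\phi+\int_0^\phi\Big[6\psi\psi'^2+\frac23\psi(\pi^2-\psi^2)\Big]\cot\psi\,d\psi\Big\}.
\end{split}
\end{equation}

\emph{The single-edge constant.} Place the outermost points at $0$ and $1$. The ladder is a Beta function. In $T$ we rescale the contracted pair to $0$ and $1$. Thus
\[
\sigma=\frac1{(1-2\ep)^2}\Big[1+\frac{(1-4\ep)\Gamma(1+2\ep)^2}{\ep\,\Gamma(1+4\ep)}\Big]
+\int_0^1U\,d\xi-2\int_1^\infty\xi^{1-4\ep}\,U\,d\xi .
\]
The first term is $1/\ep+1-4\zeta_2\ep+\dots$ In the integrals we subtract the asymptotic form $U\to\xi^{2\ep-2}$ and use (\ref{U1}), with $D/h=-\ln|\xi|/(1-\xi)-\ln|1-\xi|/\xi$ on the axis. They give $-1/\ep+\pi^2/4-2+\ep J$. In the variable $t=\frac12|\ln(a/b)|$,
\begin{align*}
J&=\int_0^\infty dt\,\Big[-\frac{8t\ln(2\cosh\frac t2)}{\sinh t}-2t\coth t\,\ln\tanh\frac t2+\frac{2t^2(1+\coth\frac t2)}{\sinh t}\Big]\\
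&\quad-\lim_{\delta\to0}\Big[4\ln\delta+2\int_\delta^\infty t\coth t\,\Big(\coth\frac t2-1\Big)dt\Big]\\
&=(-7\zeta_3-2\pi^2\ln2)+\pi^2\ln2+(7\zeta_3+8\zeta_2)-(4-\zeta_2).
\end{align*}
Hence $\sigma=\sigma_0+\ep\sigma_1+\dots$, with
\begin{equation}\label{sigma}
\sigma_0=\frac{\pi^2}4-1,\qquad\sigma_1=5\zeta_2-4-\pi^2\ln2 .
\end{equation}

\section*{Results}

For any function of the cusp angle, write
\[
[f]=f(\phi_0)+f(\phi_1)+f(\phi_2)-f(\phi_\infty).
\]
In the physical region the angles at the production vertex, at the decay vertices and at infinity are
\begin{gather*}
\phi_0=\pi+i\,\mathrm{arccosh}(v_1\cdot v_2),\qquad\phi_{j}=i\,\mathrm{arccosh}(v_j\cdot u_j)\quad(j=1,2),\\
\phi_\infty=\pi+i\,\mathrm{arccosh}(u_1\cdot u_2),
\end{gather*}
with ordinary Minkowski products. The integrals in (\ref{rhoA}), (\ref{rhoB}) and (\ref{rhoO}) then run along straight paths, which meet no singularity.

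Define the finite part $\cF$ of the four-dimensional integral by
\[
\int_{x>y}r^\eta\,\cR_0=\frac{[\rho_0]}\eta+\cF+O(\eta).
\]
To make it explicit, let $\cR_j(s,t)$ and $r_j(s,t)$ be the wedge values of $\cR_0$ and $r$ in corner $j$. The parameters $s,t$ are measured from the cusp, or from the two decay points if $j=\infty$. Choose $\delta<\min(s_1,s_2)$. Let $\Theta_j$ restrict $x,y$ to the two edges of the corner, with $s+t<\delta$ at a cusp and $s+t>\delta$ at infinity. Since $\cR_j$ is homogeneous of degree $-2$,
\begin{equation}\label{F}
\cF=\int_{x>y}\Big(\cR_0-\sum_j\Theta_j\cR_j\Big)+\sum_j\pm\int_0^1d\xi\,\cR_j(\xi,\bar\xi)\,\ln\big(\delta\,r_j(\xi,\bar\xi)\big),
\end{equation}
with the minus sign for $j=\infty$. This is independent of $\delta$, and it converges absolutely for every $\theta>0$ in (\ref{wick}). The same subtraction, together with the single-edge terms $l_i^{2\eta}/[2\eta(2\eta-1)]$, gives the expansion of the one-loop integral,
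\[
E(\eta)=\frac{[\gamma_1]}{2\eta}+E_0+E_1\eta+\dots,\qquad\gamma_1=\phi\cot\phi-1 .
\]

The difference $\cR-r^{4\ep}\cR_0$ is $O(\ep)$. It therefore contributes only through the corner poles, where it gives $[\rho_1]/4$. Consequently
\begin{equation}\label{Rfin}
R=\frac{[\rho_0]}{4\ep}+\frac{[\rho_1]}4+\cF-\sum_i\Big(\frac{\sigma_0}{4\ep}+\sigma_0\ln l_i+\sigma_0+\frac{\sigma_1}4\Big)+O(\ep).
\end{equation}

Finally we renormalize the coupling. Let $a_s=\alpha_s(\mu)/\pi$ in the $\overline{\rm MS}$ scheme with $n_f$ flavors, and measure lengths in units of $2e^{-\gamma_E}/\mu$. Then $a_0=a_s\big(1-a_s\beta_0/4\ep\big)\,e^{-\gamma_E\ep}\Gamma(1-\ep)$. Inserting this and (\ref{Rfin}) in (\ref{master}), we arrive at $W=\exp(-C_Fw)$ with
\begin{equation}\label{w}
w=a_s\,e^{-\gamma_E\ep}\Gamma(1-\ep)E(\ep)+a_s^2\Big\{-\frac{\beta_0[\gamma_1]}{16\ep^2}+\frac{[\gamma_2]}{4\ep}+w_2+O(\ep)\Big\}.
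\end{equation}
Here $\gamma_2=K_0\gamma_1+\frac12C_A(\rho_0-\sigma_0)$, and
\begin{equation}\label{w2}
\boxed{\begin{aligned}
w_2&=\frac{\beta_0}4E_1+K_0E_0+\frac{K_1}4[\gamma_1]\\
&\quad+\frac{C_A}2\Big\{\cF+\frac{[\rho_1]}4-\Big(\frac{\pi^2}4-1\Big)(\ln l_1+\ln l_2)+4-\frac{11}2\zeta_2+\frac{\pi^2}2\ln2\Big\}.
\end{aligned}}
\end{equation}
The function $\rho_1$ is the sum of (\ref{rhoA}), (\ref{rhoB}) and (\ref{rhoO}). The integrand of $\cF$ is given by (\ref{R})--(\ref{prim2}). Expanding the exponential and applying (\ref{S}), or (\ref{Sn}) in the bare coupling, gives the complete two-loop nonfactorizable correction to (\ref{proc}).

\section*{Hadron collisions}

For $q\bar q\to t\bar t$ and $gg\to t\bar t$, four Wilson lines meet at the origin and $W$ is a color matrix. Each top and its $b$ quark form a single bent line. At two loops the exponent contains one-line terms proportional to $\T_i^2$, two-line terms proportional to $\T_i\cdot\T_j$, and three-line terms \cite{webs}. Color conservation, $\T_i^2=-\sum_{j\ne i}\T_i\cdot\T_j$, combines the first two:
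\begin{equation}\label{color}
\ln W=\sum_{i<j}\T_i\cdot\T_j\;w_{ij}+\sum_{i<j<k}f^{abc}\,\T_i^a\T_j^b\T_k^c\;w_{ijk}.
\end{equation}
Here $w_{ij}$ is the function (\ref{master}) for the contour made of lines $i$ and $j$.

At NNLO the last sum enters only through its expectation value in the Born amplitude. This vanishes for every spin configuration (compare \cite{cms} for stable tops). Indeed, the Born amplitude is a kinematic function times a single color tensor with real coefficients. This is obvious for $q\bar q$. For gluons of momenta $k_1,k_2$ the tensor is $(k_2\cdot v_1)\,T^{a_1}T^{a_2}+(k_1\cdot v_1)\,T^{a_2}T^{a_1}$ \cite{ghl}. The three-line operator is proportional to the commutator of $\T_i\cdot\T_j$ and $\T_j\cdot\T_k$. The expectation value of this commutator is real by the Fierz identity and imaginary by hermiticity, so it is zero.

Among the $w_{ij}$, the one for the two incoming lines is scaleless, and the one for $t\bar t$ is (\ref{w}). The other four are given by one function. Its contour is an incoming light-like ray $y=-\lambda n$, $\lambda>0$, followed by a bent line $\cB$ with velocities $v$ and $u$. No separation on this contour is space-like. We therefore use Minkowski products and give the top edge unit length. At the end, $E(\eta)$ is multiplied by $l^{2\eta}$ and $R$ by $l^{4\ep}$, with $l=is$.

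For points $x_1>x_2$ on $\cB$ define
\[
\nu_i=n\cdot x_i,\qquad q_i=x_i^2,\qquad a_i=(x_i-y)^2=q_i+2\lambda\nu_i,\qquad e=(x_1-x_2)^2 .
\]
The one-loop integral is $E=E_\cB+E_n$, where $E_\cB$ has both points on $\cB$ and
\begin{equation}
E_n(\eta)=-\frac1{2\eta}\int_\cB q^\eta\,d\ln\nu=-\frac1{2\eta}\int_\cB q^\eta\,d\ln\frac{\nu}{\sqrt q}.
\end{equation}
In the last step we added a scaleless integral, after which the integral converges.

The part of $R$ with all points on $\cB$ will be called $R_\cB$. It is given by (\ref{F}) and (\ref{Rfin}) for the contour $\cB$, which has one cusp, one finite edge and no corner at infinity. Since $n^2=0$, there are three further parts.

(i) A contracted pair lies on $\cB$ and one point lies on the ray. The terms from $X$ and $T$ add up to
\[
G(x_1,x_2)\int_0^\infty d\lambda\,\Big[\int_{\nu_2}^{\nu_1}d\nu\,\big(q(\nu)+2\lambda\nu\big)^{\ep-1}-(\nu_1-\nu_2)\,e^{1-\ep}\,U(a_1,a_2,e)\Big].
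\]
By (\ref{U}) the leading terms cancel at large $\lambda$. At $\ep=0$ this is
\begin{equation}
k_1=\frac{\dot x_1\cdot\dot x_2}{2e}\int_{\nu_2}^{\nu_1}\frac{d\nu}\nu\,\ln\frac{\hat q(\nu)}{q(\nu)},
\end{equation}
where $\hat q$ is the linear function of $\nu$ with $\hat q(\nu_i)=q_i$.

(ii) Both ladder gluons end on the ray. Integrating over the farther end gives
\[
-\frac{\dot\nu_1\dot\nu_2}{2\ep\,\nu_2}\int_0^\infty d\lambda\;a_1^{\ep-1}a_2^\ep .
\]
If $a_2$ is replaced by $2\lambda\nu_2$, the $\nu_2$ and $\lambda$ integrals give $-g_\ep E_n(2\ep)/(2\ep^2)$. At $\ep=0$ the remainder is
\begin{equation}
k_2=-\frac{\dot\nu_1\dot\nu_2}{4\nu_1\nu_2}\Big[\zeta_2-\Li\Big(1-\frac{q_2\nu_1}{q_1\nu_2}\Big)\Big].
\end{equation}

(iii) The contracted pair in $T$ has $x$ on $\cB$ and $y$ on the ray. Here we remove a second total derivative, so that the remainder vanishes when $z$ is on the ray, where $b=0$:
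\begin{gather*}
\omega=\tfrac12U\,d(b-a)=d\Psi-\tfrac12V\,db,\\
\Psi=-\frac12\int_{b+c}^aU(a',b,c)\,da',\qquad V=-\int_{b+c}^a(\partial_{a'}+\partial_b)\,U(a',b,c)\,da' .
\end{gather*}
In the original Feynman parameters, $(\partial_a+\partial_b)U$ is seen to be proportional to $Y$ in $d+2$ dimensions, so it is symmetric in $a,b,c$. Hence $V$ is symmetric in $b$ and $c$. At $\ep=0$, $V=\ln[a/(b+c)]/(bc)$.

The function $\Psi$ vanishes at $z=y$ and at the far end of $\cB$. The other endpoints give
\[
\pint d\Psi=c^{2\ep-1}\Big[\int_0^2U(a,1,1)\,da-\frac12\int_1^\infty U(a,0,1)\,da\Big].
\]
For the first integral we use (\ref{U1}). With $a=2-2\cos\vartheta$ one has $D/h=\mathrm{Cl}_2(\vartheta)/\sin\vartheta$, and
\[
\int_0^2U(a,1,1)\,da=\frac{\pi^2}4+\ep\Big(\frac{21}8-\frac{35}8\Big)\zeta_3+O(\ep^2).
\]
For the second we expand in $\alpha\bar\beta$ and use Gauss's formula for ${}_2F_1$ at unit argument:
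\[
\int_1^\infty U(a,0,1)\,da=\kappa\int_0^1d\alpha\,d\beta\;\alpha^{\ep-1}\bar\alpha^{1-\ep}\beta^{-1-\ep}(1-\alpha\bar\beta)^{2\ep-1}=-\frac{1+g_\ep}{2\ep^2}.
\]
Together with the term from (ii), the coefficient of $E_n(2\ep)$ is
\[
\frac{1-g_\ep}{4\ep^2}+\frac{\pi^2}4-\frac74\zeta_3\ep=\zeta_2-\frac94\zeta_3\ep+O(\ep^2).
\]
In the $V$ term we add the two orderings of $x$ and $z$ at fixed $\lambda$. By the symmetry of $V$ their sum is $-\frac12V(e,a_1,a_2)(\dot\nu_1\dot a_2-\dot\nu_2\dot a_1)$. The terms linear in $\lambda$ cancel in the last factor, and the $\lambda$ integral converges. At $\ep=0$ it is
\begin{equation}
k_3=-\frac12(\dot\nu_1\dot q_2-\dot\nu_2\dot q_1)\int_0^\infty\frac{d\lambda}{a_1a_2}\,\ln\frac e{a_1+a_2},
\end{equation}
which is again a sum of dilogarithms.

The integral of $k=k_1+k_2+k_3$ diverges for $x_1\to0$, for $x_1\to\infty$ and for $x_2\to0$. One subtraction removes all three divergences. Let $k^{\rm str}$ be $k$ evaluated on the straight line from the origin to $x_1$, with
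\[
x_2\to\frac{\nu_2}{\nu_1}x_1,\qquad\dot x_2\to\frac{\dot\nu_2}{\nu_1}x_1,\qquad\dot x_1\to\frac{\dot q_1}{2q_1}x_1 .
\]
By homogeneity, the $d$-dimensional integral of $k^{\rm str}$ is a constant times $\int_0^\infty dq\,q^{2\ep-1}=0$. The difference $k-k^{\rm str}$ vanishes when $x_1$ is on the top edge. It is power suppressed for $x_1\to\infty$, where $\cB$ becomes radial. For $x_2\to0$ the only nonintegrable term is in $k_3$. It has the form $\dot q_1\dot\nu_2\,\nu_2^{\ep-1}$ times a function of $q_1$ and $\nu_1$, so it also cancels. We may therefore set $\ep=0$ in the difference, and
\begin{equation}\label{Rnull}
\boxed{\;R=R_\cB+\Big(\zeta_2-\frac94\zeta_3\,\ep\Big)E_n(2\ep)+\int_{x_1>x_2}\big(k-k^{\rm str}\big)+O(\ep).\;}
\end{equation}
With (\ref{master}), this determines all the $w_{ij}$ in (\ref{color}).

\section*{Singularities and checks}

The factors in (\ref{fact}) are on-shell amplitudes and a Wilson line, so they are separately gauge invariant. We close with the infrared singularities and with two analytic checks of the finite terms. None of these properties was used in the derivation.

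Our single pole in (\ref{w}) has the coefficient
\[
\gamma_2=K_0\gamma_1+\frac{C_A}2\Big\{1-\phi^2+\Big(\frac{\phi^3}3-2L(\phi)\Big)\cot\phi+2\cot^2\phi\int_0^\phi\psi\psi'\cot\psi\,d\psi\Big\}.
\]
Thus $C_F(a_s\gamma_1+a_s^2\gamma_2)$ is the known angle-dependent cusp anomalous dimension \cite{kr}; for imaginary $\phi$ it reproduces Eqs.~(13)--(15) of \cite{bn}. The poles at $\phi_0,\phi_1,\phi_2$ therefore cancel the infrared poles of the three on-shell amplitudes. The pole at $\phi_\infty$ is the one required of an amplitude with an outgoing $b\bar b$ pair. In the hadronic case the poles of $E_n$ are multiplied by $K_0+\frac12C_A\zeta_2$, which is the two-loop light-like cusp anomalous dimension.

Next, $R$ must vanish for a straight contour, even if we divide it into two half-lines and an edge of unit length. For this contour $\Omega=0$ in four dimensions, and direct integration of the other terms gives
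\[
\cF=3\zeta_2-3-\tfrac34\pi^2\ln2+\tfrac{35}8\zeta_3 .
\]
From (\ref{rhoA}), (\ref{rhoB}) and (\ref{rhoO}), $\rho_1(0)=4-\zeta_2+2\pi^2\ln2-\frac{35}2\zeta_3$. The finite part of (\ref{Rfin}), which is $\cF+\frac14\rho_1(0)-\sigma_0-\frac14\sigma_1$, indeed vanishes.

Last, the one-loop nonfactorizable correction contains no logarithm of $m_b$ \cite{bgkls}. The same is expected at two loops, because gluons collinear to the $b$ quark give scaleless integrals in $W$. We test this on (\ref{Rnull}) for $n\propto(1,1)$, $v=(1,0)$ and $u=(\cosh\chi,-\sinh\chi)$, with $\chi\to\infty$. The terms $\pm\zeta_2\chi/(4\ep)$ from $R_\cB$ and $E_n$ cancel. The growing terms of the finite part are
\[
\begin{array}{l|l}
\text{source}&\text{growing terms}\\ \hline
\rho_1/4&\phantom{-}\frac12\zeta_2\chi^2-\frac{11}4\zeta_3\chi\\[2pt]
E_n\text{ term}&-\frac12\zeta_2\chi^2+\frac9{16}\zeta_3\chi\\[2pt]
\cF\text{ and }k_1&\phantom{-}\frac52\zeta_3\chi\\[2pt]
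k_2&-\frac12\zeta_2\chi^2-\zeta_3\chi\\[2pt]
k_3&\phantom{-}\frac12\zeta_2\chi^2+\frac{11}{16}\zeta_3\chi
\end{array}
\]
and their sum is zero. This tests $\rho_1$, $\cF$ and every term of (\ref{Rnull}) together.

\section*{Conclusions}

We have extended the nonfactorizable virtual QCD corrections to top production and decay from one loop to two. The input is the leading-power factorization (\ref{fact}). At fixed decay times the result requires at most two-fold integrals of dilogarithms, and one more integral gives the dependence on the top virtualities. For $e^+e^-$ annihilation the correction is complete. For hadron collisions we have not computed the three-line terms in (\ref{color}), since they do not contribute to the NNLO cross section.

Together with the known on-shell amplitudes, these formulas determine the two-loop virtual contribution in the DPA at each generic phase space point, without the matching to the inclusive cross section used in \cite{bgkls}. We have not evaluated them numerically. Doing so, and combining them with real radiation, is the next step toward NNLO distributions for off-shell top quarks.

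\end{document}
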